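# Koszul Rees algebras of edge ideals, interval graphs, and Dedekind–Mertens formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corso, Nagel, Petrović and Yuen proved that the Rees algebra and special fiber ring of a specialized Ferrers ideal are Koszul algebras defined by 2-minors. We extend this to all cointerval quadratic monomial ideals. For squarefree ideals the extension is optimal: the Rees algebra of the edge ideal of a simple graph is Koszul if and only if the complement of the graph is an interval graph. We also give explicit minimal reductions and exact reduction numbers for cointerval ideals, which solves a problem posed by those authors.

## 1. Introduction

Let $K$ be a field and let $G$ be a graph on $V=\{1,\dots,n\}$ with edge set $E$. Loops are allowed unless $G$ is called simple. Put
$$I=I(G)=(x_ix_j: ij\in E)\subset K[x_1,\dots,x_n].$$
The special fiber ring $\mathcal F(I)$ is the edge ring $K[G]=K[x_ix_j:ij\in E]$. The *cone* $\widehat G$ is obtained by joining a new loopless vertex $o$ to every vertex of $G$. The Rees algebra $\mathcal R(I)$ is isomorphic to $K[\widehat G]$, via $x_i\mapsto x_ox_i$ and $x_ix_jt\mapsto x_ix_j$. Edge rings are graded by giving each edge degree one.

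### Previous results

Let $0\le\mu_1\le\dots\le\mu_s<\lambda_s\le\dots\le\lambda_1$ with $\mu_i\ge i-1$. The ideal $(x_ix_j:\mu_i<j\le\lambda_i)$ is a *specialized Ferrers ideal*. The main theorem of Corso, Nagel, Petrović and Yuen [CNPY, Theorem 4.2, Corollaries 4.4 and 4.6] says that its special fiber ring and Rees algebra are Koszul normal Cohen–Macaulay domains, defined by the 2-minors of a symmetric matrix with holes. They also compute the Hilbert series. For Ferrers ideals and strongly stable ideals they find explicit minimal reductions and closed formulas for the reduction number. They ask for explicit minimal reductions in the remaining cases [CNPY, §7.2].

For simple graphs, the following was known.

* If $\mathcal R(I)$ is Koszul, then $I$ has a linear resolution (Blum [Bl]). So the complement $\overline G$ is chordal, by Fröberg's theorem.
* Hibi, Nishiyama, Ohsugi and Shikama [HNOS] determined when $K[\widehat G]$ is defined by quadrics, and characterized its Koszulness for bipartite $G$. They found by computer that chordality of $\overline G$ does not guarantee a quadratic Gröbner basis.
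* $\mathcal R(I)$ is Koszul when $\overline G$ is a *proper* interval graph. This is the degree two case of a theorem of Herzog, Khosh-Ahang, Moradi and Rahimbeigi [HKMR].
* If $\overline G$ has no induced 4-cycle, the toric ideal of $K[G]$ has a squarefree initial ideal, which need not be quadratic (D'Alì [DA]).

### New results

Following Dochtermann and Engström [DE], but allowing loops, call $G$ *cointerval* if its vertices can be numbered so that
$$ij\in E,\quad h<i\le j\quad\Longrightarrow\quad hj\in E. \tag{1}$$
Equivalently, there are integers $0\le a_j\le j$ such that, for $i\le j$, we have $ij\in E$ exactly when $i\le a_j$. We always use such a numbering.

A simple graph is cointerval exactly when its complement is an interval graph. In one direction, number the intervals by their right endpoints. In the other, use the intervals $[a_j+1,j]$.

Every specialized Ferrers ideal satisfies (1), and the cointerval class is much larger. There are at most $16^n$ specialized Ferrers ideals in $n$ variables, but there are $2^{\Theta(n\log n)}$ non-isomorphic interval graphs on $n$ vertices [YP].

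Let $\mathbf S_G$ be the symmetric matrix with a variable $T_{ij}=T_{ji}$ in position $(i,j)$ when $ij\in E$, and a hole otherwise. Its *2-minors* are those that avoid the holes.

**Theorem A.** *Let $G$ be cointerval. For suitable term orders, the 2-minors of $\mathbf S_G$ and $\mathbf S_{\widehat G}$ are Gröbner bases of the defining ideals of $\mathcal F(I)$ and $\mathcal R(I)$ respectively, with squarefree initial ideals. Both algebras are Koszul normal Cohen–Macaulay domains.*

**Theorem B.** *For a simple graph $G$ and any field $K$, the following are equivalent:*

1. *$\mathcal R(I(G))$ is Koszul;*
2. *its defining ideal has a quadratic Gröbner basis;*
3. *$\overline G$ is an interval graph.*

*A graph $G$ with loops is cointerval if and only if both $\mathcal R(I(G))$ and $\mathcal R(I(G_0))$ are Koszul, where $G_0$ is $G$ with its loops deleted.*

In [HNOS] the authors ask for a Koszul edge ring without a quadratic Gröbner basis. By Theorem B, no cone over a simple graph gives one. For ideals containing squares, we do not claim that Koszulness of $\mathcal R(I)$ alone implies (1).

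We turn to reductions. Isolated vertices can be discarded, and bipartite cointerval graphs are Ferrers graphs, which are treated in [CNPY]. So let $G$ be cointerval, non-bipartite and without isolated vertices. Put
$$X=\{j:a_j=0\},\qquad Y=\{i:i>\max_j a_j\},\qquad Z=V\setminus(X\cup Y).$$
A set is *independent* if it contains no edge or loop. The sets $X$ and $Y$ are disjoint and independent, so $Z\neq\emptyset$.

For $S\subset V$, let $\|S\|$ be the number of elements of $S$, where, if $|Z|=1$, the element of $Z$ counts twice. Let $N(S)$ be the set of neighbors of vertices of $S$. Put $\delta(\emptyset)=0$ and, for nonempty independent $A$,
$$\delta(A)=\|A\|-\|N(A)\|+1 .$$
Let $d$, $d_X$ and $d_Y$ be the maxima of $\delta$ over all independent sets, all subsets of $X$ and all subsets of $Y$, respectively. Define
$$r=n-\max\left\{\left\lceil\frac{\|V\|+\max\{d,\;d_X+d_Y\}}2\right\rceil,\ |X|+d_Y+1,\ |Y|+d_X+1\right\}.$$

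**Theorem C.** *Let $G$ be cointerval, non-bipartite and without isolated vertices, and let $K$ be infinite.*

1. *We have $\operatorname{reg}\mathcal F(I)=r$, and this is the reduction number of $I$ with respect to every homogeneous minimal reduction.*
2. *For $q\in K^\times$ put*
$$f=\sum_{ij\in E,\ i\le j}q^{\,i(n-j)}x_ix_j,\qquad J=\Big(f,\ x_2\frac{\partial f}{\partial x_2},\ \dots,\ x_n\frac{\partial f}{\partial x_n}\Big).$$
*Then $J$ is a minimal reduction of $I$ for all but finitely many $q$. It is one whenever some valuation of $K$ is positive on $q$. In particular, $q=2$ works in characteristic zero.*

Thus the Dedekind–Mertens-like formula $J\cdot I^r=I^{r+1}$ holds, with optimal exponent. Together with the Ferrers case, this solves the problem of [CNPY, §7.2] for every specialized Ferrers ideal.

## 2. Proof of Theorem A

We use the sorting relations of De Loera, Sturmfels and Thomas (see [St, Chapters 9 and 14]). The edge set of a cointerval graph need not be closed under sorting. We show that sorting *whenever possible* still gives unique normal forms. Similar exchanges occur in matching algorithms for complements of interval graphs [AACL].

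Suppose two edges have endpoints $i\le j\le k\le l$, listed with multiplicity. Their *sorting* is the pair $\{ik,jl\}$. The two edges form a *reducible pair* if they differ from their sorting and both $ik$ and $jl$ lie in $E$. A multiset of edges is *stable* if it contains no reducible pair. Two copies of one edge never form a reducible pair.

For $i\le j$ put $\omega(ij)=i(n-j)$. For $i\le j\le k\le l$ we have
$$\omega(il)+\omega(jk)-\omega(ik)-\omega(jl)=(j-i)(l-k),$$
$$\omega(ij)+\omega(kl)-\omega(ik)-\omega(jl)=(k-j)(i+n-l).$$
So sorting a reducible pair strictly lowers the total weight.

**Proposition 2.1.** *If $G$ is cointerval, every monomial of $K[G]$ is the product of exactly one stable multiset of edges.*

*Proof.* A factorization of minimal weight is stable. It remains to prove uniqueness.

*Step 1: reduction to perfect matchings.* Let $x^b$ be the monomial. Replace each vertex $i$ by $b_i$ consecutive copies, keeping the order. Join two distinct new vertices when their images form an edge or loop of $G$. The resulting simple graph $\widetilde G$ satisfies (1).

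A stable factorization $M$ of $x^b$ lifts to a perfect matching of $\widetilde G$. Choose a lift of minimal weight, with the weight computed in $\widetilde G$. Suppose the lift had a reducible pair. The sorting of this pair projects to the sorting of its image, which therefore consists of edges of $G$. Since $M$ is stable, the image is already sorted. So sorting the pair gives a lift of $M$ of smaller weight, a contradiction.

Hence $M$ has a stable lift. It suffices to show that a simple graph satisfying (1) has at most one stable perfect matching.

For an edge $uv$ with $u<v$, call $u$ its left end and $v$ its right end. Two edges $uv$, $u'v'$ of a stable matching obey the following rules.

* **(N)** If $u<u'<v'<v$, then $a_v<u'$. Indeed $uv'\in E$ by (1), so $u'v\notin E$.
* **(S)** If $u<v<u'<v'$, then $a_{u'}<u$. Indeed $vv'\in E$ by (1), so $uu'\notin E$.

Let $M$ and $M'$ be stable perfect matchings.

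*Step 2: $M$ and $M'$ have the same right ends.* Suppose not, and let $w$ be the largest vertex whose role differs. Say $w$ is a left end in $M$ and a right end in $M'$. The matchings have equally many right ends, so $M$ has a right end smaller than $w$. Among the edges of $M$ with right end smaller than $w$, let $u_0v_0$ have the smallest left end $u_0$. By (S), $a_w<u_0$.

Let $u<u_0$. By the choice of $u_0$, the vertex $u$ is a left end in $M$, and its partner $v$ satisfies $v>w$. Thus $u<u_0<v_0<v$, and (N) gives $a_v<u_0$. Since $v>w$, the vertex $v$ is also a right end in $M'$.

These $u_0-1$ partners, together with $w$, are $u_0$ distinct right ends of $M'$. All of them must be matched by $M'$ into $\{1,\dots,u_0-1\}$, which is impossible.

*Step 3: $M=M'$.* Let $u$ be the largest left end, with partners $v$ in $M$ and $v'$ in $M'$. Suppose $v<v'$. The partner $u'$ of $v'$ in $M$ satisfies $u'<u<v<v'$. Then (N) gives $a_{v'}<u$, contradicting $uv'\in E$. By symmetry $v=v'$. Delete $u$ and $v$ and use induction. ∎

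Choose a term order refining $\omega$. Each reducible pair gives a binomial
$$T_{il}T_{jk}-T_{ik}T_{jl}\qquad\text{or}\qquad T_{ij}T_{kl}-T_{ik}T_{jl}.$$
Up to sign this is a 2-minor of $\mathbf S_G$. Its leading term is the first monomial, which is squarefree. By Proposition 2.1, the monomials divisible by none of these leading terms have linearly independent images in $K[G]$. So these binomials form a Gröbner basis of the defining ideal. The remaining 2-minors also lie in that ideal.

A quadratic Gröbner basis implies Koszulness. A squarefree initial ideal implies normality [St, Proposition 13.15], and hence Cohen–Macaulayness by Hochster's theorem [BH, Theorem 6.3.5].

Finally, $\widehat G$ satisfies (1) when $o$ is placed first. So the same conclusions hold for $\mathcal R(I)=K[\widehat G]$. ∎

## 3. Proof of Theorem B

Theorem A gives (3)⇒(2), and (2)⇒(1) is standard. For (1)⇒(3) we use the theorem of Lekkerkerker and Boland [LB]: a simple graph is an interval graph if and only if it has none of the following induced subgraphs.

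* A **cycle** of length $k\ge4$.
* The **spider**, consisting of three paths $c,u_i,v_i$ ($i=1,2,3$) with the common end $c$.
* A **net** ($k\ge2$), consisting of a path $p_0,\dots,p_{k+1}$, a vertex $g$ adjacent to $p_1,\dots,p_k$, and a leaf $s$ attached to $g$.
* The **umbrella**, consisting of a path $p_1,\dots,p_5$, a vertex $c$ adjacent to all $p_i$, and a leaf $z$ attached to $p_3$.
* A **tent** ($k\ge1$), consisting of a path $p_0,\dots,p_{k+1}$ and a triangle $c,g,s$, with $c$ adjacent to $p_0,\dots,p_k$ and $g$ adjacent to $p_1,\dots,p_{k+1}$.

### 3.1. A sign test

For a simple graph $\Gamma$, let $h_\Gamma$ be the sum of all monomials in $K[\Gamma]$. This is its multigraded Hilbert series. Write
$$\log h_\Gamma=\sum_b L_\Gamma(b)\,x^b,\qquad \deg b=\tfrac12\sum_i b_i .$$
Call $b$ a *witness* for $\Gamma$ if some coordinate of $b$ equals $1$ and $L_\Gamma(b)=(-1)^{\deg b}$. Setting variables equal to zero shows that a witness for an induced subgraph of $\Gamma$ is a witness for $\Gamma$.

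**Lemma 3.1.** *If $\Gamma$ has a witness, then $K[\Gamma]$ is not Koszul.*

*Proof.* This is the standard nonnegativity of deviations. By the theorem of Gulliksen and Schoeller, the acyclic closure of $K$ over $K[\Gamma]$ is a minimal free resolution [Av, §§6.3 and 7.1]. It is built by adjoining multihomogeneous variables, exterior in odd homological degree and divided power in even homological degree. Let $\varepsilon_b\ge0$ be the number of variables of multidegree $b$.

If $K[\Gamma]$ is Koszul, these variables have homological degree $\deg b$. Taking Euler characteristics gives
$$h_\Gamma=\prod_b(1-x^b)^{(-1)^{\deg b}\varepsilon_b}.$$
A vector $b$ with a coordinate $1$ is not a proper multiple of an integer vector. For such $b$ we get $L_\Gamma(b)=-(-1)^{\deg b}\varepsilon_b$, so $b$ is not a witness. ∎

It now suffices, for each $H$ in the list, to find a witness for $\overline H$ or for the cone over $\overline H$.

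### 3.2. Cycles and nets

If $H$ is a cycle, let $\Gamma$ be the cone over $\overline H$, let $s$ be its apex, and let $W=V(H)$. If $H$ is a net, let $\Gamma=\overline H$ and $W=\{p_0,\dots,p_{k+1}\}$. In both cases the neighborhood of $s$ in $\Gamma$ is $W$. For a net, the neighbors of $g$ in $\Gamma$ are $p_0$ and $p_{k+1}$.

Use the new variables $y_w=x_sx_w$ ($w\in W$), $t=x_s^{-2}$ and, for a net, $u=x_g/x_s$. Let $Q\subset K[y]$ be the edge ideal of $\Gamma[W]$. For a net, let $P=(y_{p_0},y_{p_{k+1}})$. Then $K[\Gamma]=\bigoplus_{i,j}P^iQ^ju^it^j$, where the terms involving $u$ are absent for a cycle.

For a monomial ideal $\mathfrak a\subset K[y]$, let $\kappa(\mathfrak a)$ be the sum of its monomials multiplied by $\prod_w(1-y_w)$. Then
$$h_\Gamma\prod_w(1-y_w)=1+t\,\kappa(Q)+u\,\kappa(P)+tu\,\kappa(PQ)+\cdots. \tag{2}$$
Write $y_S=\prod_{w\in S}y_w$. For nonempty $S\subset W$, the coefficient of $y_S$ in $\kappa(\mathfrak a)$ is
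$$[y_S]\,\kappa(\mathfrak a)=\sum_{T\subset S,\ y_T\in\mathfrak a}(-1)^{|S\setminus T|}=(-1)^{|S|+1}\sum_{T\subset S,\ y_T\notin\mathfrak a}(-1)^{|T|}. \tag{3}$$
Now $y_T\notin Q$ exactly when $T$ is a clique of $H$. The sum of $(-1)^{|T|}$ over all cliques, including the empty one, is $1$ for a cycle of length at least $4$. It is $0$ for a nonempty path.

*Cycles.* By (2) and (3), the coefficient of $ty_W$ in $\log h_\Gamma$ is $(-1)^{k+1}$. The monomial $ty_W=x_s^{k-2}\prod_{w\in W}x_w$ has degree $k-1$ in the edge grading. So its exponent is a witness.

*Nets.* By (2), the coefficient of $tuy_W$ in $\log h_\Gamma$ is
$$[y_W]\big(\kappa(PQ)-\kappa(P)\kappa(Q)\big).$$
We have $\kappa(P)=y_{p_0}+y_{p_{k+1}}-y_{p_0}y_{p_{k+1}}$. Removing one or both ends from $W$ leaves a nonempty path, so $[y_W]\kappa(P)\kappa(Q)=0$ by (3).

To apply (3) to $PQ$, divide the sets $T$ with $y_T\notin PQ$ into three classes. Put $T'=T\cap\{p_1,\dots,p_k\}$.

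* If $T$ contains neither end, then $T'$ is arbitrary. These sets contribute $0$ to $\sum(-1)^{|T|}$.
* If $T$ contains exactly one end, then $T'$ is any clique. These sets also contribute $0$.
* If $T$ contains both ends, then $T'\cup\{p_0\}$ and $T'\cup\{p_{k+1}\}$ must both be cliques. As $k\ge2$, this means $T'=\emptyset$. This set contributes $1$.

So the coefficient is $(-1)^{|W|+1}=(-1)^{k+1}$. The monomial $tuy_W=x_gx_s^{k-1}\prod_{w\in W}x_w$ has degree $k+1$. Hence the complement of a net has a witness that equals $1$ at every $p_i$.

### 3.3. The spider

Let $\Gamma$ be the complement of the spider, and let $x^b=x_c^2\prod_i x_{u_i}x_{v_i}$, of degree $4$. The edges of $\Gamma$ are
$$A_i=cv_i,\qquad B_i=u_ju_k,\qquad u_iv_j,\qquad v_iv_j\qquad(\{i,j,k\}=\{1,2,3\}).$$
Give $x_c$ weight $-1$, each $x_{u_i}$ weight $0$, and each $x_{v_i}$ weight $1$. The four kinds of edges have weights $0,0,1,2$, and $x^b$ has weight $1$.

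Write $h_\Gamma=h_0+h_1+\cdots$ according to weight. The monomials $x_e$ of the six edges $e\in\{A_i,B_i\}$ are algebraically independent, so $1/h_0=\prod_e(1-x_e)$. The weight one part of $\log h_\Gamma$ is $h_1/h_0$. Therefore
$$L_\Gamma(b)=\sum_U(-1)^{|U|},$$
where $U$ runs over the subsets of these six edges that are contained in some factorization of $x^b$.

The factorizations of $x^b$ are the six sets $\{u_iv_j,B_i,A_i,A_k\}$. So the sets $U$ are the empty set, six singletons, three pairs $\{A_i,A_k\}$, all nine pairs $\{B_i,A_l\}$, and six triples. Thus
$$L_\Gamma(b)=1-6+12-6=1,$$
and $b$ is a witness that equals $1$ at every $u_i$.

### 3.4. The umbrella and the tents

The next lemma reduces these graphs to the spider and the nets. We write $\mathbf e_i$ for the unit vectors.

**Lemma 3.2.** *Let $c\ne z$ be vertices of a simple graph $H$. Suppose that the neighbors of $z$ form a clique and that the neighborhood of $c$ is $W=V(H)\setminus\{c,z\}$. Obtain $H'$ from $H$ by deleting $c$ and attaching a new leaf $o$ to $z$. Let $\Gamma$ be the cone over $\overline H$ with apex $o$, and let $\Gamma'=\overline{H'}$. If $b$ is a vector on $V(H')$ with $b_z=1$, then*
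$$L_\Gamma(b+\mathbf e_c+\mathbf e_o)=-L_{\Gamma'}(b).$$

*Proof.* The neighbors of $c$ in $\Gamma$ are $o$ and $z$. The graph $\Gamma'$ is obtained from $\Gamma$ by deleting the vertex $c$ and the edge $oz$.

Let $\mathcal S$ be the set of monomials in the edge ring of $\Gamma[W\cup\{o\}]$. Let $\mathcal S_0\subset\mathcal S$ consist of the products of edges at $o$, including $1$. Let $\mathcal N$ be the union of the sets $x_w\mathcal S$ over all $w\in W$ adjacent to $z$ in $\Gamma$. Note that $x_o\mathcal N\subset\mathcal S$. We claim that for $m\in\mathcal S$,
$$m\notin\mathcal S_0\iff x_om\in\mathcal N\iff x_o^2m\in\mathcal S. \tag{4}$$

If $m\notin\mathcal S_0$, then $m=x_wx_{w'}m'$ with $ww'$ an edge of $\Gamma[W]$ and $m'\in\mathcal S$. By the clique hypothesis, one of $w,w'$, say $w$, is adjacent to $z$ in $\Gamma$. Hence $x_om=x_w(x_ox_{w'}m')\in\mathcal N$. The second condition implies the third because $x_o\mathcal N\subset\mathcal S$. Finally, if $m\in\mathcal S_0$, then $x_o$ accounts for more than half of the variables in $x_o^2m$, counted with multiplicity. So $x_o^2m\notin\mathcal S$. This proves (4).

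Consider the monomials of $K[\Gamma]$ of degree at most one in each of $x_c$ and $x_z$. They form the four sets
$$\mathcal S,\qquad x_cx_o\mathcal S,\qquad x_z(\mathcal N\cup x_o\mathcal S),\qquad x_cx_z(\mathcal S\cup x_o\mathcal N\cup x_o^2\mathcal S).$$
Identify a set of monomials with its sum. By (4), modulo $(x_c^2,x_z^2)$ we have
$$h_\Gamma\equiv\mathcal S+x_cx_o\mathcal S+x_z(\mathcal N+x_o\mathcal S_0)+x_cx_z(\mathcal S+x_o^2\mathcal S_0),\qquad h_{\Gamma'}\equiv\mathcal S+x_z\mathcal N.$$
The coefficient of $x_z$ in $\log h_{\Gamma'}$ is $\mathcal N/\mathcal S$. The coefficient of $x_cx_z$ in $\log h_\Gamma$ is
$$\frac{\mathcal S+x_o^2\mathcal S_0}{\mathcal S}-x_o\frac{\mathcal N+x_o\mathcal S_0}{\mathcal S}=1-x_o\frac{\mathcal N}{\mathcal S}.$$
Comparing the two proves the lemma. ∎

Adding $\mathbf e_c+\mathbf e_o$ raises the degree by one. So a witness for $\Gamma'$ with $b_z=1$ gives a witness for $\Gamma$.

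If $H$ is the umbrella, then $H'$ is the spider, with $z$ as one of the $u_i$. If $H$ is a tent, take $z=p_{k+1}$, whose neighbors $p_k$ and $g$ are adjacent. Then $H'$ is the net with path $p_0,\dots,p_{k+1},o$. In both cases the witness found above has $b_z=1$. This completes the proof of (1)⇒(3).

### 3.5. Loops

Deleting loops preserves (1). So if $G$ is cointerval, both Rees algebras are Koszul by Theorem A.

Conversely, suppose both are Koszul. Then $\overline{G_0}$ is the intersection graph of a family of closed intervals. Let $z$ have a loop, and let $ww'$ be an edge or loop of $G$ not containing $z$. If $z$ were adjacent in $G$ to neither $w$ nor $w'$, the monomial $x_o^2x_z^2x_wx_{w'}$ would have exactly two factorizations in $K[\widehat G]$:
$$\{zz,ow,ow'\}\qquad\text{and}\qquad\{oz,oz,ww'\}.$$
They share no edge, so they would give a minimal cubic relation. This contradicts Koszulness.

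Hence the other intervals that meet the interval of $z$ meet each other, and none belongs to a looped vertex. By Helly's theorem we may shrink the interval of $z$ to a point without changing the intersection graph. Do this for each looped vertex. Number the vertices by right endpoints, putting a looped vertex first in case of a tie. Then (1) holds for $i<j$ as for simple graphs. It holds for $i=j$ because every earlier interval ends strictly before the point representing $j$. ∎

## 4. The reduction number

We prove Theorem C(1). Choose a vertex $v$ with $a_v$ maximal. Then $1v\in E$, $1\notin Y$ and $v\notin X$. Moreover:

> $(*)$ Every vertex outside $X$ is adjacent to $1$, and every vertex outside $Y$ is adjacent to $v$.

So $G$ is connected. As it is not bipartite, the vectors $\chi_{ij}=\mathbf e_i+\mathbf e_j$ ($ij\in E$) generate the lattice of integer vectors with even coordinate sum. In particular $F=K[G]$ has dimension $n$.

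Since $F$ is Cohen–Macaulay, a homogeneous minimal reduction $J$ is generated by a linear regular sequence of length $n$ in $F$. The reduction number is the top degree of $F/JF$, which equals $\operatorname{reg}F$ (see [CNPY, Proposition 6.6]).

Write $b(S)=\sum_{i\in S}b_i$. The real cone spanned by the $\chi_e$ has the classical description
$$b\ge0,\qquad b(A)\le b(N(A))\quad\text{for all independent }A.$$
Indeed, by symmetrization, $b$ lies in the cone exactly when some nonnegative matrix supported on the adjacency matrix has row and column sums $b$. By the weighted Hall theorem, this means $b\geq 0$ and $b(S)\le b(N(S))$ for all $S$. The inequality for $S$ follows from the one for the independent set $A=S\setminus N(S)$, because $N(A)\subset N(S)\setminus S$.

The cone is full-dimensional, so $b$ is interior exactly when
$$b_i>0\ \text{ for all }i,\qquad b(A)<b(N(A))\ \text{ for all nonempty independent }A. \tag{5}$$
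By the Danilov–Stanley theorem [BH, Theorem 6.3.5], the canonical module of the normal ring $F$ is spanned by the interior lattice points. Hence $\operatorname{reg}F=n-k_0$, where $k_0$ is the least integer $k$ for which (5) has an integer solution with $b(V)=2k$. Theorem C(1) therefore follows from the next proposition.

**Proposition 4.1.** *Let $k$ be an integer. System (5) has an integer solution with $b(V)=2k$ if and only if*
$$2k-\|V\|\ge\max\{d,\,d_X+d_Y\},\qquad k-1-|X|\ge d_Y,\qquad k-1-|Y|\ge d_X. \tag{6}$$

*Proof.* Let $b^0_i=\|\{i\}\|$.

*Necessity.* Let $b$ be a solution. For nonempty independent $A$ we have $2b(A)<b(A)+b(N(A))\le2k$. Thus
$$b(A)\le k-1\quad\text{for every independent }A. \tag{7}$$
Applying this to $X$ and $Y$ gives $b(Z)\ge2$. Therefore $c=b-b^0$ is nonnegative. We have $c(V)=2k-\|V\|$, and (5) gives
$$c(N(A))\ge\delta(A)\quad\text{for every independent }A. \tag{8}$$
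In particular $c(V)\ge d$.

Next we show that $\delta(A)+\delta(B)\le c(V)$ for $A\subset X$ and $B\subset Y$. If $N(A)$ and $N(B)$ are disjoint, this follows from (8). Otherwise take $w\in N(A)\cap N(B)$ and consider the independent set $D=(A\setminus N(B))\cup(B\setminus N(A))$. The indicator functions satisfy
$$1_A-1_{N(A)}+1_B-1_{N(B)}\le 1_D-1_{N(D)}.$$
To see this, note that the left side is $1$ on $D$ and at most $0$ elsewhere. A neighbor of $A\setminus N(B)$ lies in $N(A)$ and in neither $A$ nor $B$, so there the left side is at most $-1$. The same holds for neighbors of $B\setminus N(A)$.

The inequality is strict at $w$, where the left side is $-2$. Summing with weights $b^0$ gives $\delta(A)+\delta(B)\le\delta(D)$ if $D\ne\emptyset$. If $D=\emptyset$, the two sides differ by $2$ at $w$, and we get $\delta(A)+\delta(B)\le0$. In both cases the sum is at most $d\le c(V)$.

Now let $B\subset Y$. If $N(B)\subset X$, then (7) and (8) give
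$$k-1\ge b(X)=|X|+c(X)\ge|X|+\delta(B).$$
Otherwise $|X\cap N(B)|\le\|N(B)\|-1$. Applying (7) to the independent set $(X\setminus N(B))\cup B$ gives
$$k-1\ge|X|-\|N(B)\|+1+|B|=|X|+\delta(B).$$
This proves the second inequality in (6). The third is symmetric.

*Sufficiency.* Assume (6). Since $\|Z\|\ge2$, we have
$$d_Y+d_X\le 2k-\|V\|\le(k-1-|X|)+(k-1-|Y|).$$
So there are integers $\alpha,\beta$ with
$$d_Y\le\alpha\le k-1-|X|,\qquad d_X\le\beta\le k-1-|Y|,\qquad\alpha+\beta=2k-\|V\|\ge d.$$
Put $b=b^0+\alpha\mathbf e_1+\beta\mathbf e_v$. Its coordinates are positive, $b(V)=2k$, and $b(X),b(Y)\le k-1$.

Let $A$ be nonempty and independent. If $1\in A$, then $(*)$ gives $A\subset X$ and $N(A)=V\setminus X$. Hence $b(A)<k<b(N(A))$. The case $v\in A$ is the same, with $Y$ in place of $X$.

Otherwise $b(A)=\|A\|$, and we need $(b-b^0)(N(A))\ge\delta(A)$. This follows from $(*)$ in each case.

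* If $A\subset X$, then $v\in N(A)$, and $\beta\ge d_X$.
* If $A\subset Y$, then $1\in N(A)$, and $\alpha\ge d_Y$.
* Otherwise $1,v\in N(A)$, and $\alpha+\beta\ge d$. ∎

**Example.** Take the shape with holes $\lambda=(6,6,6,6,6)$, $\mu=(1,4,4,5,5)$ from the introduction of [CNPY]. Here $(a_j)=(0,1,1,1,3,5)$, $X=\{1\}$, $Y=\{6\}$, $d_X=d_Y=0$ and $d=\delta(\{2,3,4\})=1$. So $r=6-\lceil7/2\rceil=2$.

## 5. Explicit minimal reductions

We prove Theorem C(2). The use of logarithmic derivatives, with coefficients degenerating along a triangulation, follows the ideas of Gelfand, Kapranov and Zelevinsky [GKZ, Chapter 10].

The $n$ generators of $J$ are linear forms in the $n$-dimensional ring $F$. They generate a minimal reduction exactly when they have no common zero on $\operatorname{Proj}F$ over $\overline K$.

Let $\nu$ be a valuation with $\nu(q)>0$, extended to $\overline K$. Suppose $(z_e)_{e\in E}\ne0$ is a common zero, and put $y_e=q^{\omega(e)}z_e$. By Euler's identity $x_1\,\partial f/\partial x_1$ also lies in $J$. Hence
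$$\sum_{e\in E}y_e\,(\chi_e,1)=0. \tag{9}$$
Rescale so that $\min_e\nu(y_e)=0$, and let $\sigma=\{e:\nu(y_e)=0\}$.

Suppose $e,e'\in\sigma$ formed a reducible pair with sorting $g,g'$. Then $z_gz_{g'}=z_ez_{e'}$, so $y_gy_{g'}=q^{-m}y_ey_{e'}$ for some $m>0$. This has negative valuation, which is impossible. So every multiset supported on $\sigma$ is stable.

Reducing (9) to the residue field shows that the integer vectors $(\chi_e,1)$, $e\in\sigma$, are linearly dependent over a field. They are therefore dependent modulo some prime $p$. So there are integers $0\le m_e<p$, not all zero, with
$$\sum_{e\in\sigma}m_e(\chi_e,1)=p\,(b,k),\qquad b\in\mathbb Z^n,\ k\in\mathbb Z.$$
The vector $b$ lies in the cone spanned by the $\chi_e$, and $b(V)=2k$ is even. By normality, $x^b\in F$.

Take the stable factorization of $x^b$ and repeat each edge $p$ times. The result is a stable factorization of $x^{pb}$. The multiset with multiplicities $m_e$ is another one. By Proposition 2.1 they coincide, so $p$ divides every $m_e$. This is a contradiction, and $J$ is a minimal reduction.

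In characteristic zero the 2-adic valuation extends to $K$, so $q=2$ works.

For arbitrary $K$, the set of $q\ne0$ admitting a common zero is Zariski closed, because $\operatorname{Proj}F$ is projective. It misses the generic point, by the case just proved applied to the rational function field $K(q)$ with its $q$-adic valuation. Hence it is finite. ∎

**Remark.** At the end of [CNPY, §5] it is suggested that every specialized Ferrers ideal has a minimal reduction consisting of the diagonals of its tableau and further generators. This fails for the complete graph $K_5$, given by $\lambda=(5,5,5,5)$ and $\mu=(1,2,3,4)$.

Here $\dim F=5$, and there are four linearly independent diagonals $D_k=\sum_iT_{i,i+k}$. Killing the edges that avoid the vertex $3$ maps $F$ onto the polynomial ring $K[T_{13},T_{23},T_{34},T_{35}]$, and sends $D_3$ and $D_4$ to zero. So $\dim F/(D_1,\dots,D_4)\ge2$, and the diagonals are not part of a system of parameters.

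## References

[AACL] M. G. Andrews, M. J. Atallah, D. Z. Chen, D. T. Lee, *Parallel algorithms for maximum matching in complements of interval graphs and related problems*, Algorithmica 26 (2000).

[Av] L. L. Avramov, *Infinite free resolutions*, in: Six Lectures on Commutative Algebra, Birkhäuser, 1998.

[Bl] S. Blum, *Subalgebras of bigraded Koszul algebras*, J. Algebra 242 (2001).

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.

[CNPY] A. Corso, U. Nagel, S. Petrović, C. Yuen, *Blow-up algebras, determinantal ideals, and Dedekind–Mertens-like formulas*, arXiv:1502.03484.

[DA] A. D'Alì, *Toric ideals associated with gap-free graphs*, arXiv:1406.6634.

[DE] A. Dochtermann, A. Engström, *Cellular resolutions of cointerval ideals*, Math. Z. 270 (2012).

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, *Discriminants, Resultants, and Multidimensional Determinants*, Birkhäuser, 1994.

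[HKMR] J. Herzog, F. Khosh-Ahang, S. Moradi, M. Rahimbeigi, *Sortable simplicial complexes and t-independence ideals of proper interval graphs*, arXiv:1908.07179.

[HNOS] T. Hibi, K. Nishiyama, H. Ohsugi, A. Shikama, *Many toric ideals generated by quadratic binomials possess no quadratic Gröbner bases*, J. Algebra 408 (2014); arXiv:1302.0207.

[LB] C. G. Lekkerkerker, J. C. Boland, *Representation of a finite graph by a set of intervals on the real line*, Fund. Math. 51 (1962).

[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, American Mathematical Society, 1996.

[YP] J. C. Yang, N. Pippenger, *On the enumeration of interval graphs*, Proc. Amer. Math. Soc. Ser. B 4 (2017).
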